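\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\Gpart}{$(\delta^+\geq 1,\delta^-\geq 1)$-bipartite-partition}

\begin{document}

\title{Bipartite-partitions of strong digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen, Bessy, Havet and Yeo gave a polynomial-time algorithm
deciding whether the vertices of a strong digraph can be split into
$V_1$ and $V_2$ so that the arcs from $V_1$ to $V_2$ cover all vertices.
Their proof combines a theorem on spanning galaxies with a parity
analysis of a handle decomposition. We give a short self-contained proof
that uses neither this theorem nor parity. A strong digraph of order at
least $2$ to which their reduction does not apply has an out-branching
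whose root dominates a leaf, and colouring this one tree gives the
partition. We also give short proofs of the accompanying
$\mathcal{NP}$-completeness result and of the classification by strong
component digraph.

\medskip
\noindent{\bf Keywords:} $2$-partition, strong digraph, out-branching,
spanning galaxy.
\end{abstract}

\section{Introduction}

A {\bf \Gpart} of a digraph $D$ is a partition $(V_1,V_2)$ of $V(D)$ in
which each vertex of $V_1$ sends an arc to $V_2$ and each vertex of $V_2$
receives an arc from $V_1$. The undirected analogue exists whenever there
is no isolated vertex, as one sees by taking a maximal stable set and its
complement. For digraphs the question is harder; for instance, a directed
triangle has no such partition.

\begin{problem}[\sc \Gpart]\label{prob}~\\
\underline{Input}: A digraph $D$.\\
\underline{Question}: Is there a \Gpart{} of $D$?
\end{problem}

Bang-Jensen, Bessy, Havet and Yeo \cite[Section~5]{BBHY} showed that
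Problem~\ref{prob} is $\mathcal{NP}$-complete, and that for strong
digraphs it is solved by a single reduction. Call an arc $xy$
{\bf reducible} if $d^+(x)=d^-(y)=1$ and $yx$ is not an arc. (The last
condition is a small correction, explained in
Section~\ref{sec:remarks}.) To {\bf reduce} $xy$, delete $x$ and $y$ and
add all missing arcs from $N^-(x)$ to $N^+(y)$, except loops. Our purpose
is to give a simpler proof of their theorem.

\begin{theorem}[\cite{BBHY}]\label{main}
Let $D$ be a strong digraph. Reduce arcs, in any order, until no
reducible arc is left. Then $D$ has a \Gpart{} if and only if more than
one vertex remains. Hence Problem~\ref{prob} is polynomial-time solvable
for strong digraphs. Moreover, a partition can be found in polynomial
time when there is one.
\end{theorem}

The proof in \cite{BBHY} relies on a theorem of Gon\c{c}alves, Havet,
Pinlou and Thomass\'e \cite{GHPT}: a strong digraph containing a strong
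subdigraph of even order has a spanning galaxy, that is, a spanning
forest of non-trivial out-stars. This theorem fixes the parity of the
last handle of a handle decomposition and excludes certain pairs of
cycles. A contradiction then follows by propagating degree conditions
along the handle, alternately on odd and even vertices.

We replace all of this, including the theorem of \cite{GHPT}, by one
statement about reachability (Theorem~\ref{key}): a strong digraph of
order at least $2$ without reducible arcs has an arc $uv$ such that $u$
reaches every vertex in $D-v$. The vertices outside a maximal proper
strong subdigraph form a path, and unless this path is a single vertex,
its first backward arc has the required property.

Theorem~\ref{key} and this choice of arc are the new ingredients. The
reduction and the idea of examining the backward arcs of a last handle
come from \cite{BBHY}. Maximal proper strong subdigraphs are also a known
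tool for finding non-critical vertices; see \cite{Nen} and the references
there. Lemma~\ref{tree} rephrases the winning and losing branchings of
\cite{BBHY,GHPT}, and it is noted in \cite{BBHY} that a branching whose
root dominates a leaf is winning.

Theorem~\ref{main} is proved in Section~\ref{sec:strong}, which needs only
the notation of Section~\ref{sec:notation}. The rest of
Section~\ref{sec:part} reproves the hardness of Problem~\ref{prob} and its
classification by strong component digraph. The other partition problems
studied in \cite{BBHY} are not considered here. We close with two remarks
and a question.

\section{Notation}\label{sec:notation}

Digraphs are finite and non-empty. They have no loops or parallel arcs,
but may have $2$-cycles. Paths are directed and may consist of one
vertex. We say that $u$ {\bf reaches} $v$ if there is a path from $u$ to
$v$, and that a digraph is {\bf strong} if every vertex reaches every
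vertex. An {\bf out-tree} is a rooted tree with all arcs directed away
from the root, an {\bf in-tree} is its converse, and an
{\bf out-branching} is a spanning out-tree. The {\bf strong component
digraph} $SC(D)$ has the strong components of $D$ as vertices, with an arc
from one to another whenever $D$ has such an arc.

A {\bf colouring} of $D$ is a map $V(D)\to\{1,2\}$. An arc is {\bf active}
if its tail has colour $1$ and its head has colour $2$, and an active arc
{\bf covers} its two ends. A colouring is {\bf good} if all vertices are
covered. Thus a colouring is good exactly when its colour classes form a
\Gpart.

\section{\Gpart{}s}\label{sec:part}

We begin with hardness. It is $\mathcal{NP}$-complete to decide whether
the vertices of a hypergraph can be $2$-coloured so that every hyperedge
contains both colours \cite{Lov}, and isolated vertices are irrelevant to
this question.

\begin{theorem}[\cite{BBHY}]\label{npc}
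Problem~\ref{prob} is $\mathcal{NP}$-complete, even for acyclic digraphs.
\end{theorem}

\begin{proof}
Membership in $\mathcal{NP}$ is clear. Start with the vertex set of a
hypergraph without isolated vertices. For each hyperedge $e$, add a source
$s_e$, a sink $t_e$, and the arcs $s_ev$ and $vt_e$ for all $v\in e$. A
good colouring must give colour $1$ to the sources and colour $2$ to the
sinks. With these colours every original vertex is covered, and $s_e$ and
$t_e$ are both covered exactly when $e$ contains both colours.
\end{proof}

\subsection{Solving the problem for strong digraphs}\label{sec:strong}

\begin{lemma}\label{red}
Let $D'$ arise from a strong digraph $D$ by reducing a reducible arc
$xy$. Then $D'$ is strong, and a colouring of $D'$ is good if and only if
it extends to a good colouring of $D$.
\end{lemma}

\begin{proof}
The sets $N^-(x)$ and $N^+(y)$ are non-empty and contain neither $x$ nor
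$y$. A path of $D$ that has both ends in $V(D')$ and meets $\{x,y\}$
contains a subpath $pxyq$, which we can replace by the arc $pq$. So $D'$
is strong.

Fix a colouring of $D'$. Let $X$ be the set of vertices of colour $1$ in
$N^-(x)$, and $Y$ the set of vertices of colour $2$ in $N^+(y)$. An
extension to $D$ can cover both $x$ and $y$ in only two ways.
\begin{itemize}
\item Colour $x$ with $1$ and $y$ with $2$. This always works, and the
arcs incident with $x$ or $y$ cover no further vertex.
\item Colour $x$ with $2$ and $y$ with $1$. This works exactly when $X$
and $Y$ are both non-empty, and then the further vertices covered by these
arcs are those of $X\cup Y$.
\end{itemize}
In $D'$, the arcs from $N^-(x)$ to $N^+(y)$ likewise cover exactly
$X\cup Y$ if $X$ and $Y$ are both non-empty, and nothing otherwise. The
arcs of $D-\{x,y\}$ belong to both digraphs, so the lemma follows.
\end{proof}

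\begin{lemma}\label{tree}
Every out-tree has a colouring in which the root has colour $1$ and all
other vertices are covered. If some child of the root is a leaf, this
colouring is good.
\end{lemma}

\begin{proof}
Work from the leaves upwards. Give a vertex colour $1$ if it is the root
or has a child of colour $2$, and colour $2$ otherwise. Every arc entering
a vertex of colour $2$ is then active, and these arcs cover all non-root
vertices. A leaf child of the root has colour $2$, so the arc entering it
covers the root.
\end{proof}

\begin{theorem}\label{key}
Let $D$ be a strong digraph of order at least $2$ with no reducible arc.
Then $D$ has an arc $uv$ such that, in $D-v$, the vertex $u$ reaches every
vertex.
\end{theorem}

\begin{proof}
Let $S$ be maximal among the non-empty proper subsets of $V(D)$ that
induce a strong subdigraph; every singleton is such a subset. Call a path
of $D-S$ an {\bf $S$-link} if its first vertex has an in-neighbour in $S$
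and its last vertex has an out-neighbour in $S$. Since $D$ is strong, there
is an $S$-link $v_1\ldots v_\ell$. Any $S$-link together with $S$ induces a
strong subdigraph, so by maximality every $S$-link contains all vertices
of $D-S$. If $\ell=1$, any arc from $S$ to $v_1$ will do. So let
$\ell\geq 2$.

Call an arc $v_qv_p$ {\bf backward} if $q>p$. For $1\leq i<\ell$, every
arc other than $v_iv_{i+1}$ that leaves $v_i$ or enters $v_{i+1}$ is
backward: otherwise it would be a shortcut giving an $S$-link that misses
$v_{i+1}$ or $v_i$, respectively. As $v_iv_{i+1}$ is not reducible,
\begin{equation}\tag{$*$}
\text{some backward arc leaves $v_i$, or enters $v_{i+1}$, or equals
$v_{i+1}v_i$.}
\end{equation}

In particular, backward arcs exist. Choose one, $uv=v_jv_i$, with $j$
minimum. In $D-v_i$, the vertex $v_j$ reaches $v_j,\ldots,v_\ell$, then
all of $S$, and then $v_1,\ldots,v_{i-1}$. If $j=i+1$ we are done.
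Otherwise, by the choice of $j$, no backward arc leaves $v_i$ or
$v_{i+1}$. So $(*)$ gives a backward arc $v_kv_{i+1}$, and $k\geq j$, again
by the choice of $j$. Through this arc, $v_j$ also reaches the remaining
vertices $v_{i+1},\ldots,v_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D^*$ be the digraph left after the reductions. By Lemma~\ref{red} it
is strong, and it has a good colouring if and only if $D$ does. A single
vertex has no good colouring. If $D^*$ has at least two vertices, take
$uv$ as in Theorem~\ref{key} and add it to an out-branching of $D^*-v$
rooted at $u$. In the resulting out-branching of $D^*$, the vertex $v$ is
a leaf child of the root. So Lemma~\ref{tree} gives a good colouring of
$D^*$.

If $D$ has $n$ vertices, there are fewer than $n/2$ reductions, each
taking time $O(n^2)$. To construct the partition, find $uv$ by running one
graph search for each arc of $D^*$, colour the out-branching, and undo the
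reductions as in the proof of Lemma~\ref{red}.
\end{proof}

\subsection{Classifying instances by their strong component digraph}

Lemma~\ref{tree} also yields the classification of \cite{BBHY}. Part (a)
below follows the original argument. Part (b) adapts the original
construction: it inserts an arbitrary digraph in place of a satisfiability
gadget, and does so next to a source.

\begin{theorem}[\cite{BBHY}]
Fix a connected acyclic digraph $H$ of order at least $2$.
\begin{itemize}
\item[(a)] If $H$ has a good colouring, then so does every digraph $D$
with $SC(D)=H$, and one can be found in polynomial time.
\item[(b)] Otherwise, Problem~\ref{prob} is $\mathcal{NP}$-complete for
digraphs $D$ with $SC(D)=H$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In a good colouring of $H$, take a minimal set of active arcs covering
all vertices. Each of these arcs has an end lying on no other, so they
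form disjoint out-stars and in-stars. We treat each star separately.
Reversing arcs and exchanging colours if necessary, consider an out-star
with centre $R$ and leaves $S_1,\ldots,S_k$, viewed as strong components of
$D$. Let $uv$ be an arc from $R$ to $S_1$. Take an out-tree rooted at $u$
spanning $R\cup S_2\cup\dots\cup S_k$, and an in-tree rooted at $v$ spanning
$S_1$. By Lemma~\ref{tree} and its dual, we can colour these trees so that
$u$ has colour $1$, $v$ has colour $2$, and their other vertices are
covered. The arc $uv$ then covers $u$ and $v$.

(b) Choosing one arc into each non-source of $H$ gives a spanning forest
of out-trees rooted at the sources. By Lemma~\ref{tree}, some colouring of
$H$ leaves only sources uncovered. Choose such a colouring $c$ whose set
$U$ of uncovered vertices is smallest. By hypothesis there is some
$x\in U$, and since $H$ is connected, $x$ has an out-neighbour $y$.
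Recolouring an uncovered vertex destroys no active arc, so we may assume
$c(x)=1$.

Given any digraph $G$, build $D$ from $H$ as follows. Join each
$u\in U\setminus\{x\}$ to a new vertex $u'$ by a $2$-cycle. Split $y$ into a
vertex $a$, which takes the arcs entering $y$, and a vertex $b$, which
takes the arcs leaving $y$. Add a copy of $G$, the arc $ba$, and the arcs
$ag$ and $gb$ for all $g\in V(G)$. Then $SC(D)=H$. By Theorem~\ref{npc}, it
suffices to show that $D$ has a good colouring if and only if $G$ does.

Suppose $G$ has a good colouring. Extend it by using $c$ on $H-y$,
colouring $a$ with $2$ and $b$ with $1$, and giving each $u'$ the colour
opposite to that of $u$. The active arcs of $H$ stay active. The arcs $xa$
and $ba$ are active too, as is one arc between each $u$ and $u'$. So this
colouring of $D$ is good.

Conversely, let $c'$ be a good colouring of $D$. As $x$ is a source,
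$c'(x)=1$. If $c'(a)=2$ and $c'(b)=1$, then no arc between $\{a,b\}$ and $G$
is active, so $c'$ is good on $G$, as required. Otherwise, colour $H-y$ by
$c'$ and give $y$ the colour $c'(a)$. Since now $c'(b)=1$ implies
$c'(a)=1$, every arc of $H$ that was active in $D$ stays active. Hence all
vertices outside $(U\setminus\{x\})\cup\{y\}$ are covered. If $y$ is
uncovered, recolour it $2$, which makes $xy$ active. All uncovered vertices
now lie in $U\setminus\{x\}$, contrary to the choice of $c$.
\end{proof}

\section{Remarks and a question}\label{sec:remarks}

Reduction Rule~A in the 2017 arXiv version of \cite{BBHY} asks only that
$d^+(x)=d^-(y)=1$. The further condition that $yx$ is not an arc is needed
for Lemma~\ref{red}. Indeed, the directed triangle $xyzx$ together with the
arc $yx$ has the partition $(\{y\},\{x,z\})$, but deleting $x$ and $y$
leaves a single vertex. Every arc that is reducible in our sense is also
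reducible in theirs. So Theorem~\ref{main} contains their structure theorem
as stated: a strong digraph has a \Gpart, is a single vertex, or can be
reduced.

The conclusion of Theorem~\ref{key} is strictly stronger than the
existence of a good colouring. A directed $4$-cycle has a good colouring,
but no out-branching whose root dominates a leaf.

Finally, one reduction may create quadratically many arcs, and the
algorithm above decides the problem in time $O(n^3)$.

\begin{question}
Can Problem~\ref{prob} be solved in linear time for strong digraphs?
\end{question}

\end{document}
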